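\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb}
\begin{document}

\title{{\bf Counterexamples to the Debarre--Klassen conjecture on the Fermat equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent The Debarre--Klassen conjecture asserts that every solution of $x^n+y^n=z^n$ in a number field of degree at most $n-2$ satisfies $x+y=z$. This is shown to be false, even if the line $x+y=z$ is replaced by the union of all lines with cyclotomic coefficients. The equation $x^{33}+y^{33}=1$ has a solution in units of degree $18$, over a cubic extension of the Hilbert class field of $\mathbb{Q}(\sqrt{-31})$, and $x^{26}+y^{26}=1$ has a solution in units of a field of degree $24$. Neither solution lies on such a line. The conjecture for prime exponents is not affected.
\end{abstract}

\section{Introduction.}

Debarre and Klassen [4] proved that a smooth plane curve of degree $n \ge 7$ over $\mathbb{Q}$ has only finitely many algebraic points of degree at most $n-2$. For the Fermat curve
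$$F_n: \quad x^n+y^n=z^n \eqno{(1.1)}$$
they proposed a description of these points. We state it in the form recorded by Jarvis and Meekin [7]. \bigskip

\noindent {\it Conjecture} (Debarre--Klassen). If $K$ is a number field of degree $d$ and $n \ge d+2$, then every solution of (1.1) in $K$ satisfies $x+y=z$. \bigskip

For $n=4$ this is a theorem of Aigner [1], apart from changes of sign and points with $xyz=0$. Gross and Rohrlich [5] proved it for $n=5, 7, 11$ in the range $d \le (n-1)/2$. The full range was obtained for $n=5$ by Klassen and Tzermias [9] and for $n=7$ by Tzermias [12]. Recent results for $n=6,7,8$ are given by Khawaja [8]. \medskip

For composite $n$ the wording admits some easy exceptions. The coordinates of a solution can be multiplied by $n$-th roots of unity, and there are solutions in roots of unity such as
$$\left(\frac{\sqrt{3}+i}{2}\right)^{10}+\left(\frac{\sqrt{3}-i}{2}\right)^{10}=1$$
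(see Section 6). To put all of these aside, call a point {\it linear} if it lies on some line defined over $\mathbb{Q}^{ab}$, the field generated by all roots of unity. Every point with $xyz=0$ is linear, and so is every point with coordinates in $\mathbb{Q}^{ab}$. For $n \ge 4$ the automorphisms of $F_n$ are projective transformations defined over $\mathbb{Q}^{ab}$ (see [11]), so they take linear points to linear points. Thus a very weak form of the conjecture would say that all points of degree at most $n-2$ on $F_n$ are linear. We will show that this is false as well. \bigskip

\noindent {\bf Theorem 1.1.} Let $\rho$ be a root of $X^3-X^2-1$, and let $x$ and $y$ satisfy
$$x^3+y^3=1, \qquad xy=\rho. \eqno{(1.2)}$$
Then $x$ and $y$ are algebraic units and
$$x^{33}+y^{33}=1.$$
The point $(x,y)$ has degree $18$ over $\mathbb{Q}$ and is not linear. The field $\mathbb{Q}(x,y)$ is a cubic extension of the Hilbert class field of $\mathbb{Q}(\sqrt{-31})$. \bigskip

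Explicitly, $x$ is a root of the irreducible polynomial
$$X^{18}-3X^{15}+7X^{12}-9X^9+7X^6-3X^3+1,$$
and $y=x^2(x^3-1)/(x^6-x^3+1)$. The degree $18$ is well below the bound $n-2=31$. There is also an example with even exponent, whose degree is exactly $n-2$. \bigskip

\noindent {\bf Theorem 1.2.} Let $q$ be a root of $X^3-5X^2+3X-1$, and let $x$ and $y$ satisfy
$$x^2+y^2=1, \qquad x^2y^2=q. \eqno{(1.3)}$$
Then $x$ and $y$ are algebraic units and
$$x^{26}+y^{26}=1.$$
The point $(x,y)$ has degree $24$ over $\mathbb{Q}$ and is not linear. \bigskip

The proofs begin with the points of degree $6$ in which the line $x+y=1$ meets $F_{11}$ and $F_{13}$. These points are classical. They come from the factorization of $(X+1)^m-X^m-1$ studied by Cauchy and Liouville [2] and by Mirimanoff (see [6] and [10, Ch. VII]). We lift them through the map
$$\phi_k: F_{mk} \rightarrow F_m, \qquad (x,y) \rightarrow (x^k,y^k).$$
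This multiplies the exponent by $k$ and usually multiplies the degree by $k^2$. The degree grows less if the two coordinates fail to generate the full unit group of their field, and this is what happens for $m=11$. By determining the two unit groups we obtain the following exact result. \bigskip

\noindent {\bf Theorem 1.3.} Let $m=11$ or $13$, let $P$ be a point of degree $6$ on $F_m$ lying on the line $x+y=1$, and let $k \ge 2$. No point of $\phi_k^{-1}(P)$ is linear, and the least degree of a point of $\phi_k^{-1}(P)$ is
$$\frac{6k^2}{\gcd(k,3)} \ \ \textrm{if} \ m=11, \qquad 6k^2 \ \ \textrm{if} \ m=13.$$
This number is at most $mk-2$ if and only if $mk=33$ or $mk=26$. \bigskip

Our construction requires a proper divisor of $n$. It therefore says nothing about prime exponents, for which the conjecture remains open. \medskip

Section 2 sets up the two sextic fields, and Section 3 determines their units. In Section 4 we show that these units do not become powers when roots of unity are adjoined. The three theorems are proved in Section 5. Besides Dirichlet's unit theorem and Kummer theory, we use only Artin's lower bound for the units of a complex cubic field.

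\section{The sextic points on the line.}

Put $q=\lambda(1-\lambda)$ and $s_m=\lambda^m+(1-\lambda)^m$. Then $s_0=2$, $s_1=1$, and $s_m=s_{m-1}-qs_{m-2}$. This recursion gives
$$s_{11}=1-11q+44q^2-77q^3+55q^4-11q^5,$$
$$s_{13}=1-13q+65q^2-156q^3+182q^4-91q^5+13q^6,$$
from which we read off the classical identities
$$1-s_{11}=11q(1-q)\left((1-q)^3+q^2\right), \eqno{(2.1)}$$
$$1-s_{13}=13q(1-q)^2\left((1-q)^3+2q^2\right). \eqno{(2.2)}$$

We treat both exponents together by setting $c=1$ when $m=11$ and $c=2$ when $m=13$. The last factor in (2.1) or (2.2) is $E_c(\lambda)$, where
$$E_c(X)=X^6-3X^5+(6+c)X^4-(7+2c)X^3+(6+c)X^2-3X+1.$$
Let $r_1,r_2,r_3$ be the roots of
$$g_c(T)=T^3+cT-c,$$
and let $L=\mathbb{Q}(r_1,r_2,r_3)$. The cubic $g_c$ has no rational root, and its discriminant $-4c^3-27c^2$ is $-31$ or $-140$. Hence $L$ is totally complex, with Galois group $S_3$ over $\mathbb{Q}$, and
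$$L \cap \mathbb{Q}^{ab}=K, \quad \textrm{where} \ K=\mathbb{Q}(\sqrt{-31}) \ \textrm{or} \ \mathbb{Q}(\sqrt{-35}). \eqno{(2.3)}$$
In particular, the only roots of unity in $L$ are $\pm 1$. \bigskip

\noindent {\bf Proposition 2.1.} Let $\lambda=-r_1/r_3$. Then $1-\lambda=-r_2/r_3$, the minimal polynomial of $\lambda$ is $E_c(X)$, and $\mathbb{Q}(\lambda)=L$. Both $\lambda$ and $1-\lambda$ are units. The points of degree $6$ on $F_m$ which lie on the line $x+y=1$ are the conjugates of $(\lambda,1-\lambda)$. \medskip

\noindent {\it Proof.} The formula for $1-\lambda$ follows from $r_1+r_2+r_3=0$. From $r_1r_2r_3=c$ and $r_3^3-c=-cr_3$ we find that
$$q=\frac{c}{r_3^3}, \qquad 1-q=-\frac{c}{r_3^2}. \eqno{(2.4)}$$
Therefore $(1-q)^3+cq^2=0$, that is, $E_c(\lambda)=0$. By (2.4) the field $\mathbb{Q}(\lambda)$ contains $r_3=(q-1)/q$ and $r_1=-\lambda r_3$. It is therefore equal to $L$, and $E_c$ is irreducible. Since $E_c(0)=E_c(1)=1$, the numbers $\lambda$ and $1-\lambda$ are units. The factors $q$ and $1-q$ in (2.1) and (2.2) only give points of degree $1$ or $2$, and the point at infinity on the line is rational. This proves the last assertion. $\square$

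\section{The units of $L$.}

Let $U$ be the unit group of $L$ modulo $\{\pm 1\}$, written additively, and denote the class of a unit $u$ by $[u]$. The group $U$ is free of rank $2$. Let $\sigma$ be the automorphism of $L$ taking $r_3$ to $r_1$ and $r_1$ to $r_2$. The norm of a unit to $K$ is $\pm 1$, so $1+\sigma+\sigma^2$ annihilates $U$. Hence $U$ is a torsion-free module of rank one over
$$R=\mathbb{Z}[\sigma]/(1+\sigma+\sigma^2) \cong \mathbb{Z}[\omega], \qquad \omega=e^{2\pi i/3}.$$
Since $R$ is a principal ideal domain, $U \cong R$. We put $\delta=1-\sigma$, so that $\delta^2R=3R$ and $[U:\delta U]=3$. \medskip

Let $\Gamma$ be the subgroup of $U$ generated by $[\lambda]=[r_1/r_3]$ and $[1-\lambda]=[r_2/r_3]$. Since $\sigma[\lambda]=[r_2/r_1]$ and $\sigma^2[\lambda]=[r_3/r_2]$, we have
$$\Gamma=R[\lambda]=R[1-\lambda]=R\left[\frac{\lambda}{1-\lambda}\right]. \eqno{(3.1)}$$
To compute the index of $\Gamma$ we need two lemmas. \bigskip

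\noindent {\bf Lemma 3.1.} A fundamental unit of the cubic field $\mathbb{Q}(r_3)$ is $\varepsilon=r_3$ if $c=1$, and $\varepsilon=1-r_3$ if $c=2$. \medskip

\noindent {\it Proof.} These numbers are units, because $g_1(0)=-1$ and $g_2(1)=1$. The discriminant $D$ of $\mathbb{Q}(r_3)$ equals that of $g_c$. For $c=1$ this holds because $31$ is square-free. For $c=2$ it holds because $35$ is square-free and $g_2$ is an Eisenstein polynomial at $2$. \medskip

We may take $r_3$ to be the real root of $g_c$. Let $\eta>1$ be the fundamental unit, so that $1/\varepsilon=\eta^j$ for some $j \ge 1$. Artin's inequality states that every unit $\eta>1$ of a real cubic field of discriminant $D<0$ satisfies
$$|D|<4\eta^3+24.$$
(See [3].) If $c=2$, this gives $\eta>3$. Since $g_2(4/5)>0$, we have $1/\varepsilon<5<\eta^2$, and so $j=1$. \medskip

If $c=1$, the inequality gives $\eta^3>7/4$. Since $g_1(2/3)<0$, we have $1/\varepsilon<3/2$, and so $j \le 2$. But $g_1(2)=9$, so there is a prime ideal of norm $3$ modulo which $r_3 \equiv 2$. Hence $r_3$ is not a square in $\mathbb{Q}(r_3)$, and $j=1$. $\square$ \bigskip

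\noindent {\bf Lemma 3.2.} If $c=1$, then $\lambda$ is not a cube in $L$. \medskip

\noindent {\it Proof.} We have
$$T^3+T-1 \equiv (T-4)(T-9)(T+13) \pmod{67},$$
so $67$ splits completely in $L$. Since the Galois group is $S_3$, there is a prime divisor of $67$ modulo which $r_1 \equiv 4$ and $r_3 \equiv 9$. Then $\lambda \equiv -4/9 \equiv 7$. This is not a cube modulo $67$, because $7^{22} \equiv 29$. $\square$ \bigskip

\noindent {\bf Proposition 3.3.} If $c=1$, then $\Gamma=\delta U$ has index $3$ in $U$. If $c=2$, then $\Gamma=U$. \medskip

\noindent {\it Proof.} Put $V=R[\varepsilon]$. By Lemma 3.1, $V$ contains the classes of all units of the three cubic subfields of $L$. Let $\tau$ be a transposition in $Gal(L/\mathbb{Q})$. Then $\sigma\tau$ is also a transposition, so $(1+\tau)U$ and $(1+\sigma\tau)U$ lie in $V$. Subtracting, we find that $\delta\tau U \subseteq V$, and therefore
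$$\delta U \subseteq V \subseteq U. \eqno{(3.2)}$$

Suppose that $c=1$. Then $[\lambda]=[r_1]-[r_3]=-\delta[\varepsilon]$, so $\Gamma=\delta V$. By (3.2), $V$ is either $U$ or $\delta U$. In the second case $\Gamma=3U$, and $\lambda$ would be a cube, since $-1$ is a cube. This contradicts Lemma 3.2. Hence $V=U$ and $\Gamma=\delta U$. \medskip

Suppose that $c=2$. From $r_j^3=2(1-r_j)$ we obtain
$$\left(\frac{r_1}{r_3}\right)^3=\frac{1-r_1}{1-r_3}.$$
Thus $\delta^2\Gamma=3\Gamma=\delta V$, and $V=\delta\Gamma$. Now (3.2) gives $\delta U \subseteq \delta\Gamma$, so that $U=\Gamma$. $\square$

\section{Radicals of units.}

Let $M=L\mathbb{Q}^{ab}$. The group $Gal(M/\mathbb{Q})$ embeds in $Gal(L/\mathbb{Q}) \times Gal(\mathbb{Q}^{ab}/\mathbb{Q})$, and $Gal(M/L)$ maps into the second factor. Hence $Gal(M/L)$ lies in the center of $Gal(M/\mathbb{Q})$. \bigskip

\noindent {\bf Proposition 4.1.} A unit $u$ of $L$ is a $k$-th power in $M$ if and only if $[u] \in kU$. \medskip

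\noindent {\it Proof.} The condition is sufficient, because every root of unity is a $k$-th power in $M$. For the converse, assume first that $k=\ell$ is a prime, and let $u=\alpha^\ell$ with $\alpha \in M$. \medskip

Let $\ell$ be odd, and suppose that $u$ is not an $\ell$-th power in $L$. Then $X^\ell-u$ is irreducible over $L$. The extension $L(\alpha)/L$ has degree $\ell$ and is abelian, so it contains a primitive $\ell$-th root of unity $\zeta$. The degree of $\zeta$ over $L$ divides both $\ell$ and $\ell-1$. Thus $\zeta \in L$, which contradicts (2.3). \medskip

Let $\ell=2$, and extend $\sigma$ to an automorphism of $M$. For $\gamma \in Gal(M/L)$ write $\gamma\alpha=\chi(\gamma)\alpha$, where $\chi(\gamma)=\pm 1$. Since $\gamma$ commutes with $\sigma$, we also have $\gamma(\sigma\alpha)=\chi(\gamma)\sigma\alpha$. Therefore $\alpha/\sigma\alpha$ lies in $L$, and $u/\sigma u$ is the square of a unit of $L$. This says that $\delta[u] \in 2U$. As $\delta$ and $2$ are relatively prime in $R$, we conclude that $[u] \in 2U$. \medskip

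Finally, let $k=\ell k'$ with $\ell$ prime, and let $u=\alpha^k$. By the above, $u=\pm v^\ell$ for a unit $v$ of $L$. Then $v$ is $\alpha^{k'}$ times a root of unity, so it is a $k'$-th power in $M$. By induction $[v] \in k'U$, and hence $[u] \in kU$. $\square$ \bigskip

\noindent {\bf Proposition 4.2.} Let $k \ge 2$, and let $x^k=\lambda$ and $y^k=1-\lambda$. \medskip

a) The degree $[M(x,y):M]$ is $k^2/\gcd(k,3)$ if $c=1$, and $k^2$ if $c=2$. \medskip

b) The numbers $1,x,y$ are linearly independent over $M$. \medskip

\noindent {\it Proof.} By Kummer theory, $[M(x,y):M]$ is the order of the subgroup of $M^\times/M^{\times k}$ generated by $\lambda$ and $1-\lambda$. By Proposition 4.1 this order is
$$[\Gamma+kU:kU]=\frac{k^2}{[U:\Gamma+kU]}.$$
Proposition 3.3 shows that the denominator is $\gcd(k,3)$ if $c=1$, and $1$ if $c=2$. This proves a). \medskip

The index of $\Gamma$ in $U$ is less than $k^2$, so $\Gamma$ is not contained in $kU$. By (3.1) and Proposition 4.1, none of $x$, $y$, $x/y$ lies in $M$. Therefore $Gal(M(x,y)/M)$ acts on $1,x,y$ through three distinct characters with values in $M^\times$. Eigenvectors belonging to distinct characters are linearly independent, and b) follows. $\square$

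\section{Solutions of small degree.}

\noindent {\it Proof of Theorem 1.3.} By Proposition 2.1 we may number the $r_j$ so that $P=(\lambda,1-\lambda)$. The points of $\phi_k^{-1}(P)$ are then the pairs $(x,y)$ of Proposition 4.2, and by part b) of that proposition none of them is linear. Moreover, $\mathbb{Q}(x,y)$ contains $\mathbb{Q}(\lambda)=L$, so
$$6\,[M(x,y):M] \le [\mathbb{Q}(x,y):\mathbb{Q}] \le 6k^2. \eqno{(5.1)}$$
By part a), the two bounds coincide unless $c=1$ and $3 \mid k$. \medskip

In the remaining case choose $x$ and $w$ with $x^k=\lambda$ and $w^{k/3}=1/r_3$, and put $y=w/x$. By (2.4),
$$y^k=\frac{1}{r_3^3\lambda}=\frac{q}{\lambda}=1-\lambda.$$
The point $(x,y)$ is defined over $L(x,w)$, a field of degree at most $6 \cdot k \cdot k/3=2k^2$. It therefore attains the lower bound in (5.1). \medskip

It remains to compare these degrees with $mk-2$. For $k \ge 2$, the inequality $6k^2 \le 13k-2$ holds only when $k=2$, and $6k^2 \le 11k-2$ never holds. Among the positive multiples of $3$, only $k=3$ satisfies $2k^2 \le 11k-2$. $\square$ \bigskip

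\noindent {\it Proof of Theorem 1.1.} Take $c=1$, and put $\lambda=x^3$. By (1.2) we have $1-\lambda=y^3$ and
$$q=\lambda(1-\lambda)=\rho^3=\rho^2+1.$$
Hence $(1-q)^3+q^2=-\rho^6+\rho^6=0$, and (2.1) gives $x^{33}+y^{33}=s_{11}=1$. Thus $\lambda$ is a root of $E_1$, and $x$ and $y$ are units by Proposition 2.1. Furthermore,
$$y=\frac{\rho}{x}=\frac{q}{(q-1)x}=\frac{x^2(x^3-1)}{x^6-x^3+1}.$$
It follows that $\mathbb{Q}(x,y)=\mathbb{Q}(x)$, where $x$ is a root of the polynomial $E_1(X^3)$ of degree $18$. By Theorem 1.3 the degree of $(x,y)$ is exactly $18$, and the point is not linear. \medskip

Finally, the cubic field $\mathbb{Q}(r_3)$ has the same discriminant as $K=\mathbb{Q}(\sqrt{-31})$, so the cyclic cubic extension $L/K$ is unramified. The class number of $K$ is $3$, so $L$ is its Hilbert class field. $\square$ \bigskip

\noindent {\it Proof of Theorem 1.2.} Take $c=2$, and put $\lambda=x^2$. By (1.3) we have $1-\lambda=y^2$ and $\lambda(1-\lambda)=q$, where
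$$(1-q)^3+2q^2=-(q^3-5q^2+3q-1)=0.$$
Equation (2.2) gives $x^{26}+y^{26}=s_{13}=1$. Since $\lambda$ is a root of $E_2$, the numbers $x$ and $y$ are units. Both bounds in (5.1) are equal to $24$, and the point is not linear by Theorem 1.3. $\square$ \bigskip

The solution for exponent $33$ lies in a class field of a biquadratic field. \bigskip

\noindent {\bf Proposition 5.1.} With $x$ and $y$ as in Theorem 1.1, the field $\mathbb{Q}(x,y,\omega)$ is an abelian extension of degree $9$ of $\mathbb{Q}(\sqrt{-31},\sqrt{-3})$, unramified outside $3$. \medskip

\noindent {\it Proof.} This field is $L(\omega,\sqrt[3]{\lambda})$, and it has degree $3$ over $L(\omega)$ because $x \notin M$. The group of $L(\omega)/K(\omega)$ is generated by $\sigma$. By Proposition 3.3 we have $\delta[\lambda] \in \delta^2U=3U$, so $\lambda/\sigma\lambda$ is a cube in $L$. Hence $L(\omega,\sqrt[3]{\lambda})$ is normal over $K(\omega)$. Its group has order $9$ and is therefore abelian. The last assertion holds because $L/K$ is unramified and $\lambda$ is a unit. $\square$

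\section{Roots of unity and further remarks.}

For completeness we record the cyclotomic exceptions mentioned in the Introduction. They are elementary, and no novelty is claimed for them. They show that the literal wording of the conjecture fails for a set of exponents of density $2/3$. \bigskip

\noindent {\bf Proposition 6.1.} Let $n=st$, where $s>1$ has no prime factor other than $2$ and $3$, and $t>1$ is prime to $6$. If $\zeta$ is a primitive $6s$-th root of unity, then $(\zeta,\zeta^{-1})$ is a point of degree $2s \le n-2$ on $F_n$ which does not lie on the line $x+y=1$. \medskip

\noindent {\it Proof.} The number $\zeta^n=(\zeta^s)^t$ is a primitive sixth root of unity, so $\zeta^n+\zeta^{-n}=1$. The degree of $\zeta$ is $\varphi(6s)=2s$, and $2s \le 5s-2 \le n-2$. Since $s>1$, the number $\zeta$ is not a primitive sixth root of unity, and so $\zeta+\zeta^{-1} \neq 1$. $\square$ \bigskip

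\noindent {\bf Remarks.} 1. The points of Proposition 6.1 are linear and have height zero. In contrast, Proposition 3.3 shows that the two coordinates in Theorem 1.1, and likewise in Theorem 1.2, are multiplicatively independent. \medskip

\noindent 2. Every solution in this paper satisfies $x^k+y^k=1$ for a proper divisor $k$ of $n$. Our results leave open whether each point of degree at most $n-2$ on $F_n$ is, up to an automorphism of $F_n$, a point of $F_k$ for some proper divisor $k$ of $n$. For prime $n$ the only choice is $k=1$, and this is the original question.

\section{References.}

\noindent [1] A. Aigner, \"Uber die M\"oglichkeit von $x^4+y^4=z^4$ in quadratischen K\"orpern, Jahresber. Deutsch. Math.-Verein. 43 (1934), 226--229. \medskip

\noindent [2] A. Cauchy and J. Liouville, Rapport sur un m\'emoire de M. Lam\'e relatif au dernier th\'eor\`eme de Fermat, C. R. Acad. Sci. Paris 9 (1839), 359--363. \medskip

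\noindent [3] E. Artin, {\it Theory of Algebraic Numbers}, notes by G. W\"urges, translated by G. Striker, G\"ottingen, 1959. \medskip

\noindent [4] O. Debarre and M. J. Klassen, Points of low degree on smooth plane curves, J. reine angew. Math. 446 (1994), 81--87. \medskip

\noindent [5] B. H. Gross and D. E. Rohrlich, Some results on the Mordell--Weil group of the Jacobian of the Fermat curve, Invent. Math. 44 (1978), 201--224. \medskip

\noindent [6] C. Helou, Cauchy--Mirimanoff polynomials, C. R. Math. Rep. Acad. Sci. Canada 19 (1997), 51--57. \medskip

\noindent [7] F. Jarvis and P. Meekin, The Fermat equation over $\mathbb{Q}(\sqrt{2})$, J. Number Theory 109 (2004), 182--196. \medskip

\noindent [8] M. Khawaja, Primitive points on some low degree Fermat curves, arXiv:2603.15065, 2026. \medskip

\noindent [9] M. Klassen and P. Tzermias, Algebraic points of low degree on the Fermat quintic, Acta Arith. 82 (1997), 393--401. \medskip

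\noindent [10] P. Ribenboim, {\it Fermat's Last Theorem for Amateurs}, Springer, New York, 1999. \medskip

\noindent [11] P. Tzermias, The group of automorphisms of the Fermat curve, J. Number Theory 53 (1995), 173--178. \medskip

\noindent [12] P. Tzermias, Algebraic points of low degree on the Fermat curve of degree seven, Manuscripta Math. 97 (1998), 483--488.

\end{document}
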